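\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Wick}[1]{\mathopen{:}#1\mathclose{:}}
\newcommand{\normH}[1]{\|#1\|_{H^\alpha}}
\newcommand{\normB}[1]{\|#1\|_{\mathcal{B}^\alpha_{2,\infty}}}

\title{A short proof of the concentration estimate for Wick powers\\
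of the stochastic convolution on the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berglund and Nader showed that the Wick powers of a slowly time-dependent
stochastic convolution on the two-dimensional torus are concentrated near zero,
uniformly in time, in Besov norms of index $\alpha<0$. We give a short proof of
this theorem. The Wick power is written as the conditional expectation of a time
average of a slightly rougher field. One application of Doob's inequality then
reduces the supremum over time to an estimate at a fixed time. For the $m$th
power, the exponential rate improves from $\alpha^2/m^7$ to $\alpha^2/m$. We also
show that, for zero initial data and a constant counterterm, the estimate holds
for odd powers, while even powers must be centred.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
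60H15, 60G17 (primary), 60G15, 60G44 (secondary).}

\section{Introduction}
\label{sec:intro}

This note concerns the slowly time-dependent linear stochastic partial
differential equation (SPDE)
\begin{equation}
\label{eq:SPDE}
 \mathrm{d}\psi(t,x) = \frac1\eps\bigl[\Delta\psi(t,x)+a(t)\psi(t,x)\bigr]\dd t
 + \frac{\sigma}{\sqrt\eps}\dd W(t,x)
\end{equation}
on the two-dimensional torus, with $a(t)<0$ and space-time white noise
$\mathrm{d}W$. Its solution, the stochastic convolution, is only a distribution,
so its powers have to be renormalised. Since the work~\cite{DPD} of Giuseppe Da
Prato and Arnaud Debussche, these Wick powers have been the probabilistic input
in the study of two-dimensional SPDEs with polynomial drift.

The main theorem of the work~\cite{BN} by Nils Berglund and Rita Nader bounds
the probability that a Besov norm of the $m$th Wick power exceeds $h^m$ before
time $T$. The bound has the form $C(T/\eps)\e^{-\kappa h^2/\sigma^2}$, with
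explicit dependence on $m$ and on the regularity index. The proof expands the
Wick power into products of dyadic blocks. Each product is compared with a
martingale on the intervals of a partition adapted to its highest frequency, and
the resulting probabilities are summed over intervals, blocks and multiindices.

The usual alternative is to estimate time increments of the Wick powers, and to
combine hypercontractivity with a chaining argument. Jean-Christophe Mourrat and
Hendrik Weber~\cite{MW}, and Pavlos Tsatsoulis and Weber~\cite[Theorem~2.1]{TW},
obtain moment bounds in this way from a Kolmogorov criterion in Besov spaces. For
wave equations, Massimiliano Gubinelli, Herbert Koch, Tadahiro Oh and Leonardo
Tolomeo~\cite[Section~2]{GKOT} obtain tails of the above type from the
Garsia--Rodemich--Rumsey inequality. These results do not track the dependence on
$m$ and on the regularity index.

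The proof given here needs neither time increments nor chaining, and it does not
partition the time interval or split the field into dyadic blocks. It rests on
the exact formula
\begin{equation}
\label{eq:key}
 X_m(t) = \E\biggl[\int_0^1 \theta r^{\theta-1}
 \exp\Bigl\{-m\int_t^{t+r}a(u)\dd u\Bigr\}\, G(t+r)\dd r \biggm| \cF_t\biggr],
\end{equation}
written for $\eps=1$. Here $X_m$ is the Wick power, $\theta>0$ is small, and $G$
is an explicit field, slightly rougher than $X_m$. By H\"older's inequality, the
integral is bounded by a random variable that does not depend on $t$. Hence the
norm of $X_m$ is dominated on all of $[0,T]$ by a single martingale. What remains
is to estimate $G$ at a fixed time, which comes down to one elementary lattice
sum. The only results quoted without proof are Doob's inequality and Nelson's
moment inequality.

The ingredients have earlier sources. The martingale property of Wick
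polynomials is combined with these two inequalities already in~\cite{BN}.
Applying H\"older's inequality to the kernel $r^{\theta-1}$ is the idea of the
factorisation method of Da Prato, Stanis{\l}aw Kwapie\'n and Jerzy
Zabczyk~\cite{DKZ}. Formula~\eqref{eq:key} is a truncated, time-inhomogeneous
form of the Gamma transform of a Markov semigroup, which Masatoshi Fukushima and
Hiroshi Kaneko~\cite{FK} used to define capacities. To our knowledge, the
combination has not been applied to Wick powers before.

Section~\ref{sec:results} states two theorems and compares them with the
statement in~\cite{BN}. Section~\ref{sec:proof1} proves the first, in which the
counterterm is the variance of the field. Section~\ref{sec:proof2} deduces the
second, in which the counterterm is constant. The Wick calculus we need is
recalled in Appendix~\ref{app:Wick}.

\section{Set-up and main results}
\label{sec:results}

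\subsection{The stochastic convolution and its Wick powers}

Let $e_k(x)=\e^{2\pi\mathrm{i}k\cdot x}$, $k\in\Z^2$, be the Fourier basis on
$\T^2=(\R/\Z)^2$. We write $|k|$ for the $\ell^1$ norm of $k$ and $\|k\|$ for its
Euclidean norm, and set
\[
 \mu_k=(2\pi)^2\|k\|^2, \qquad \lambda_k=1+\mu_k .
\]
Let $T,\eps,\sigma>0$, and let $a:[0,T]\to[-a_+,-a_-]$ be continuous, where
$a_+\ge a_->0$. Given a cut-off $N\ge1$, the Galerkin approximation
of~\eqref{eq:SPDE} is the real field $\psi(t)=\sum_{|k|\le N}\psi_k(t)e_k$, where
\[
 \mathrm{d}\psi_k(t)=\frac1\eps\bigl[a(t)-\mu_k\bigr]\psi_k(t)\dd t
 +\frac{\sigma}{\sqrt\eps}\dd W_k(t) .
\]
The Fourier modes $W_k$ of the noise satisfy $W_{-k}=\overline{W_k}$ and
$\E[W_k(t)\overline{W_l(t)}]=t\delta_{kl}$. We treat both initial conditions that
occur in~\cite{BN}:
\begin{itemize}
\item[(Z)] $\psi(0)=0$;
\item[(G)] $\psi(0)$ is the truncated Gaussian free field, that is, a real
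centred Gaussian field, independent of $W$, with
$\E[\psi_k(0)\overline{\psi_l(0)}]=\delta_{kl}\,\sigma^2/(2\lambda_k)$.
\end{itemize}
We denote by $\cF_t$ the $\sigma$-algebra generated by $\psi(0)$ and the noise up
to time $t$.

The Hermite polynomials are given by the generating function
\begin{equation}
\label{eq:Hermite}
 \e^{zx-Cz^2/2}=\sum_{m\ge0}\frac{z^m}{m!}H_m(x;C) .
\end{equation}
Two counterterms are in common use, and they lead to the Wick powers
\begin{align*}
 X_m(t)&=H_m\bigl(\psi(t,\cdot);V(t)\bigr), & V(t)&=\E\bigl[\psi(t,x)^2\bigr],\\
 Y_m(t)&=H_m\bigl(\psi(t,\cdot);C_N\bigr), &
 C_N&=\sum_{|k|\le N}\frac{\sigma^2}{2\lambda_k} .
\end{align*}
The variance $V(t)$ does not depend on $x$. The two definitions agree in the
stationary situation, which is case (G) with $a\equiv-1$.

\subsection{Besov and Sobolev norms}

Put $\cA_0=\{0\}$, and $\cA_q=\{k\in\Z^2: 2^{q-1}\le|k|<2^q\}$ for $q\ge1$. For
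$\phi=\sum_k\phi_ke_k$, let
\[
 \normB{\phi}^2=\sup_{q\ge0}\,4^{q\alpha}\sum_{k\in\cA_q}|\phi_k|^2, \qquad
 \normH{\phi}^2=\sum_{k\in\Z^2}\lambda_k^{\alpha}|\phi_k|^2 .
\]
The first norm is the one used in~\cite{BN}. Since $\lambda_k\le(2\pi)^24^q$ on
$\cA_q$, we have
\begin{equation}
\label{eq:embedding}
 \normB{\phi}\le2\pi\normH{\phi} \qquad\text{for } -1\le\alpha<0 ,
\end{equation}
so it will be enough to work with the second.

\subsection{Main results: tail estimates}

\begin{theorem}[Renormalisation by the variance]
\label{thm:X}
There is a constant $c_0>0$, depending only on $a_\pm$, such that in both cases
\textup{(Z)} and \textup{(G)},
\begin{equation}
\label{eq:main}
 \fP\Bigl\{\sup_{0\le t\le T}\normB{X_m(t)}>h^m\Bigr\}
 \le \e^m\Bigl(1+\frac T\eps\Bigr)
 \exp\Bigl\{-c_0\frac{\alpha^2}{m}\frac{h^2}{\sigma^2}\Bigr\}
\end{equation}
for all $\alpha\in[-1,0)$, all integers $m,N\ge1$ and all $T,\eps,\sigma,h>0$.
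\end{theorem}

\begin{theorem}[Renormalisation by the constant $C_N$]
\label{thm:Y}
With a smaller $c_0=c_0(a_\pm)>0$, the bound~\eqref{eq:main} holds for $Y_m$ in
place of $X_m$ in case \textup{(G)}, and in case \textup{(Z)} if $m$ is odd. In
case \textup{(Z)} with $m$ even, it holds for $Y_m-\E[Y_m]$, and it holds for
$Y_m$ itself if the supremum is restricted to $\eps\le t\le T$.
\end{theorem}

The Besov norm is nondecreasing in $\alpha$. Both theorems therefore extend to
$\alpha<-1$, with $\alpha^2$ replaced by $1$.

\begin{remark}[Comparison of constants]
The theorem in~\cite[Section~2.3]{BN} gives the bound
$C_m\e^{-\kappa_mh^2/\sigma^2}$, where
\[
 \kappa_m\ge c_0\frac{\alpha^2}{m^7}, \qquad
 C_m\le c_1\frac T\eps\,\frac{m^{3/2}\e^mm^m}{|\alpha|} .
\]
For $T\ge\eps$ and $|\alpha|\le1$, this follows from~\eqref{eq:main} with
$c_1=2$. Restrictions of this kind are implicit in these two expressions. The
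probability tends to $1$ as $h\to0$, so $C_m$ cannot vanish with $T/\eps$. For
$m=1$, the supremum dominates $|\psi_0(T)|$ for every $\alpha$, so $\kappa_1$
stays bounded as $\alpha\to-\infty$.
\end{remark}

\begin{remark}[The exception for even powers is necessary]
The estimate in~\cite{BN} is stated for $Y_m$ in case (Z), while its detailed
proof is written for case (G). In case (Z) with $m$ even, $Y_m(0)$ is the
constant $(m-1)!!\,(-C_N)^{m/2}$, which diverges as $N\to\infty$. No tail bound
on $[0,T]$ can then be uniform in $N$. Theorem~\ref{thm:Y} shows that the
deterministic function $\E[Y_m(t)]$, for $t<\eps$, is the only obstruction. The
logarithmic divergence at the initial time is also noted
in~\cite[Section~2.1]{TW}.
\end{remark}

\section{Proof of Theorem~\ref{thm:X}}
\label{sec:proof1}

\subsection{Reduction to a moment bound}
\label{ssec:reduction}

Since $H_m(\sigma x;\sigma^2C)=\sigma^mH_m(x;C)$, replacing $\psi(t)$ by
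$\psi(\eps t)/\sigma$ reduces both theorems to the case $\eps=\sigma=1$, with
$T/\eps$, $h/\sigma$ and $a(\eps\,\cdot)$ in place of $T$, $h$ and $a$. We assume
$\eps=\sigma=1$ from now on. Write $\|\cdot\|_p$ for the norm of $L^p(\fP)$, and
set
\[
 \theta=\frac{|\alpha|}{8}, \qquad
 S_m(T)=\sup_{0\le t\le T}\normH{X_m(t)}, \qquad
 \eta=\begin{cases} T\wedge1 & \text{in case (Z)},\\
 1 & \text{in case (G)}.\end{cases}
\]

\begin{prop}[Moment bound]
\label{prop:moment}
There is a constant $K=K(a_\pm)$ such that, for all $m\ge1$ and $p\ge2/\theta$,
\[
 \|S_m(T)\|_p\le\eta^\theta(1+T)^{1/p}\Bigl(\frac{Kpm^2}{\theta}\Bigr)^{m/2} .
\]
\end{prop}

The factor $\eta^\theta\le1$ is needed only in Section~\ref{sec:proof2}.

\begin{proof}[Proof of Theorem~\ref{thm:X}, given Proposition~\ref{prop:moment}]
Let $P$ be the probability in~\eqref{eq:main}. Set $K_1=(2\pi)^2K$ and
$p=\theta h^2/(\e^2K_1m^2)$. If $p\ge2/\theta$, then~\eqref{eq:embedding} and
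Markov's inequality give
\[
 P\le(1+T)\Bigl(\frac{K_1pm^2}{\theta h^2}\Bigr)^{mp/2}
 =(1+T)\e^{-mp}\le(1+T)\,\e^{m-m\theta p/2} .
\]
If $p<2/\theta$, the last expression exceeds $1$, so it again bounds $P$. Since
$m\theta p/2=\alpha^2h^2/(128\,\e^2K_1m)$, this is~\eqref{eq:main}.
\end{proof}

\subsection{Domination by a single martingale}

Continue $\psi$ to the interval $(T,T+1]$ by setting $a=0$ and switching off the
noise there. For $\bk=(k_1,\dots,k_m)\in(\Z^2)^m$ with all $|k_i|\le N$, put
\[
 k_0=k_1+\dots+k_m, \qquad \mu_\bk=\mu_{k_1}+\dots+\mu_{k_m}, \qquad
 \Psi_\bk(t)=\Wick{\psi_{k_1}(t)\cdots\psi_{k_m}(t)}\;,
\]
where the colons denote the Wick product (see Appendix~\ref{app:Wick}). By
multilinearity,
\[
 X_m(t)=\sum_\bk\Psi_\bk(t)\,e_{k_0} .
\]
The field $G$ in~\eqref{eq:key} is obtained by reweighting this finite sum:
\[
 G(t)=\sum_\bk g(\mu_\bk)\Psi_\bk(t)\,e_{k_0}, \qquad
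 \frac1{g(\mu)}=\int_0^1\theta r^{\theta-1}\e^{-\mu r}\dd r .
\]
Restricting the integral to $r\le1/(1+\mu)$ shows that
\begin{equation}
\label{eq:g}
 g(\mu)\le\e\,(1+\mu)^\theta .
\end{equation}

\begin{lemma}[Maximal inequality]
\label{lem:max}
For $p\ge2/\theta$,
\[
 \E\bigl[S_m(T)^p\bigr]\le\bigl(4\e^{ma_+}\bigr)^p
 \int_0^{T+1}\E\bigl[\normH{G(u)}^p\bigr]\dd u .
\]
\end{lemma}

\begin{proof}
Fix $t\in[0,T]$, and let $A(r)=\int_t^{t+r}a(u)\dd u\in[-a_+,0]$ for
$r\in[0,1]$. By Duhamel's formula, the differences
$\psi_k(t+r)-\e^{A(r)-\mu_kr}\psi_k(t)$ form a centred Gaussian vector
independent of $\cF_t$. Thus~\eqref{eq:Wick_cond} gives
\[
 \E\bigl[\Psi_\bk(t+r)\bigm|\cF_t\bigr]=\e^{mA(r)-\mu_\bk r}\,\Psi_\bk(t) .
\]
Multiply by $\theta r^{\theta-1}\e^{-mA(r)}g(\mu_\bk)e_{k_0}$, integrate over $r$
and sum over $\bk$. By the definition of $g$, the result is~\eqref{eq:key}:
\[
 X_m(t)=\E\biggl[\int_0^1\theta r^{\theta-1}\e^{-mA(r)}G(t+r)\dd r
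 \biggm|\cF_t\biggr] .
\]
Let $p'=p/(p-1)$. Since $1+(\theta-1)p'=p'(\theta-1/p)\ge\theta/2$, the norm of
$\theta r^{\theta-1}$ in $L^{p'}(0,1)$ is at most $\theta(2/\theta)^{1/p'}\le2$.
Jensen's and H\"older's inequalities therefore yield, almost surely,
\[
 \normH{X_m(t)}\le2\e^{ma_+}\,\E[R\,|\,\cF_t], \qquad\text{where}\quad
 R=\biggl(\int_0^{T+1}\normH{G(u)}^p\dd u\biggr)^{1/p} .
\]
The variable $R$ does not depend on $t$. By Doob's inequality, the maximum of
$\E[R\,|\,\cF_t]$ over any finite set of times has $L^p$ norm at most
$p'\|R\|_p\le2\|R\|_p$. To conclude, let these sets increase to a dense subset of
$[0,T]$, and use monotone convergence and the continuity of $X_m$.
\end{proof}

\subsection{The estimate at a fixed time}

The modes satisfy $\E[\psi_k(t)\overline{\psi_l(t)}]=\delta_{kl}v_k(t)$, where
$v_k(0)\le1/(2\lambda_k)$ and
\begin{equation}
\label{eq:ode}
 \dot v_k=1-2\bigl(\mu_k-a(t)\bigr)v_k \qquad\text{on } [0,T] .
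\end{equation}
Let $M=\max\{1,1/a_-\}$. Then $\mu_k-a(t)\ge\lambda_k/M$, and so
$v_k\le M/\lambda_k$. In case (Z) we also have $v_k(t)\le t$. Since $v_k$ does
not increase after time $T$, it follows that
\begin{equation}
\label{eq:v}
 v_k(u)\le\frac{M}{\lambda_k}\min\{1,\eta\lambda_k\}
 \qquad\text{for } 0\le u\le T+1 .
\end{equation}

\begin{lemma}[Moments of $G$]
\label{lem:fixed}
For $p\ge2$ and $0\le u\le T+1$,
\[
 \E\bigl[\normH{G(u)}^p\bigr]^{1/p}
 \le\eta^\theta\Bigl(\frac{3\e^2Mpm^2}{\theta}\Bigr)^{m/2} .
\]
\end{lemma}

\begin{proof}
Let $\Gamma=(1-\Delta)^{\alpha/2}G(u)$. For each $x$, the variable $\Gamma(x)$ is
a polynomial of degree at most $m$ in Gaussian variables. It is real, because
$\overline{\Psi_\bk}=\Psi_{-\bk}$. The coefficient of $\Psi_\bk(u)$ in
$\Gamma(x)$ is symmetric in $k_1,\dots,k_m$, so~\eqref{eq:Wick_cov} gives
\[
 \E\bigl[\Gamma(x)^2\bigr]=m!\,\Sigma, \qquad\text{where}\quad
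 \Sigma=\sum_\bk\lambda_{k_0}^\alpha\,g(\mu_\bk)^2\prod_{i=1}^mv_{k_i}(u) .
\]
As $\normH{G(u)}=\|\Gamma\|_{L^2(\T^2)}\le\|\Gamma\|_{L^p(\T^2)}$, Nelson's
inequality (Lemma~\ref{lem:Nelson}) implies
\begin{equation}
\label{eq:GSigma}
 \E\bigl[\normH{G(u)}^p\bigr]\le\int_{\T^2}\E\bigl[|\Gamma(x)|^p\bigr]\dd x
 \le\bigl(p^m\,m!\,\Sigma\bigr)^{p/2} .
\end{equation}

To bound $\Sigma$, we compare each factor with the highest frequency. Given
$\bk$, let $\Lambda=\lambda_{k_j}$ be the largest of
$\lambda_{k_0},\lambda_{k_1},\dots,\lambda_{k_m}$. From $1+\alpha=1-8\theta\ge0$,
\eqref{eq:g} and~\eqref{eq:v}, respectively, we get
\[
 \lambda_{k_0}^\alpha\le\frac{\Lambda^{1-8\theta}}{\lambda_{k_0}}, \qquad
 g(\mu_\bk)^2\le\e^2m\Lambda^{2\theta}, \qquad
 \prod_{i=1}^mv_{k_i}(u)\le(\eta\Lambda)^{2\theta}
 \prod_{i=1}^m\frac{M}{\lambda_{k_i}} .
\]
The term of index $\bk$ in $\Sigma$ is thus at most $\e^2mM^m\eta^{2\theta}$
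times
\[
 \Lambda^{1-4\theta}\prod_{i=0}^m\lambda_{k_i}^{-1}
 =\Lambda^{-4\theta}\prod_{i\ne j}\lambda_{k_i}^{-1}
 \le\prod_{i\ne j}\lambda_{k_i}^{-1-4\theta/m} .
\]
For each $j\in\{0,\dots,m\}$, the $m$ frequencies $(k_i)_{i\ne j}$ determine
$\bk$, so we may sum over them independently. There are $8n$ points
$k\in\Z^2$ of maximum norm $n\ge1$, and they satisfy $\lambda_k\ge8n^2$. Hence
\[
 \sum_{k\in\Z^2}\lambda_k^{-1-4\theta/m}\le1+\sum_{n\ge1}n^{-1-8\theta/m}
 \le2+\frac{m}{8\theta}\le\frac m\theta .
\]
We conclude that $\Sigma\le\e^2m(m+1)\,\eta^{2\theta}(Mm/\theta)^m$. Inserting
this in~\eqref{eq:GSigma}, with $m!\le m^m$ and $m(m+1)\le3^m$, proves the lemma.
\end{proof}

Lemmas~\ref{lem:max} and~\ref{lem:fixed} give Proposition~\ref{prop:moment} with
$K=48\,\e^{2+2a_+}M$. This completes the proof of Theorem~\ref{thm:X}.

\section{Proof of Theorem~\ref{thm:Y}}
\label{sec:proof2}

\subsection{The difference between the counterterms}

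We keep $\eps=\sigma=1$ and put $D(t)=C_N-V(t)$. Let $L(t)=1+\log_+(1/t)$ in case
(Z), and $L(t)=1$ in case (G).

\begin{lemma}
\label{lem:D}
There is a constant $M_1=M_1(a_\pm)$ such that $|D(t)|\le M_1L(t)$ for
$0<t\le T$.
\end{lemma}

\begin{proof}
We have $D=\sum_{|k|\le N}d_k$ with $d_k=1/(2\lambda_k)-v_k$.
By~\eqref{eq:ode}, $\dot d_k=-2(\mu_k-a)d_k-(1+a)/\lambda_k$, so that
\[
 |d_k(t)|\le|d_k(0)|\,\e^{-2\mu_kt}+\frac{1+a_+}{2\lambda_k(\mu_k+a_-)} .
\]
The second term is summable over $\Z^2$. The first vanishes in case (G). In case
(Z), grouping the $k$ by their maximum norm bounds its sum by
\[
 1+\sum_{n\ge1}\frac{\e^{-nt}}{n}=1-\log\bigl(1-\e^{-t}\bigr)
 \le1+\log\Bigl(1+\frac1t\Bigr)\le2L(t) . \qedhere
\]
\end{proof}

\subsection{Changing the counterterm}

Multiplying the generating function~\eqref{eq:Hermite} for $C=V(t)$ by
$\e^{-D(t)z^2/2}$ gives
\begin{equation}
\label{eq:YX}
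 Y_m(t)=\sum_{0\le j\le m/2}b_j\,\bigl(-D(t)\bigr)^jX_{m-2j}(t), \qquad
 b_j=\frac{m!}{2^jj!\,(m-2j)!}\le\frac{m^{2j}}{2^jj!} .
\end{equation}
Since $X_n$ is centred for $n\ge1$, the terms with $j<m/2$ add up to
$Y_m-\E[Y_m]$. In particular $\E[Y_m]=0$ for odd $m$.

Enlarge $K$ so that $K\ge M_1$, fix $p\ge2/\theta$, and let $B=Kpm^2/\theta$. We
claim that, for $1\le n\le m$ and $j\ge0$,
\begin{equation}
\label{eq:weighted}
 \Bigl\|\sup_{0<t\le T}L(t)^j\normH{X_n(t)}\Bigr\|_p
 \le2\,j!\,\theta^{-j}(1+T)^{1/p}B^{n/2} .
\end{equation}
In case (G), this is immediate from Proposition~\ref{prop:moment}. In case (Z),
write $L(t)^j=1+\int_0^{\log_+(1/t)}j(1+y)^{j-1}\dd y$. Then the supremum is at
most
\[
 S_n(T)+\int_0^\infty j(1+y)^{j-1}S_n\bigl(T\wedge\e^{-y}\bigr)\dd y .
\]
Apply Minkowski's inequality and Proposition~\ref{prop:moment}, noting that
$\eta\le\e^{-y}$ for the time horizon $T\wedge\e^{-y}$. The claim follows,
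because
\[
 1+\int_0^\infty j(1+y)^{j-1}\e^{-\theta y}\dd y
 =\theta\int_0^\infty(1+y)^j\e^{-\theta y}\dd y
 \le\e^\theta j!\,\theta^{-j}\le2\,j!\,\theta^{-j} .
\]

Combining~\eqref{eq:YX}, Lemma~\ref{lem:D} and~\eqref{eq:weighted}, and including
$t=0$ by continuity, we obtain
\begin{align*}
 \Bigl\|\sup_{0\le t\le T}\normH{Y_m(t)-\E[Y_m(t)]}\Bigr\|_p
 &\le2(1+T)^{1/p}B^{m/2}\sum_{j\ge0}\Bigl(\frac{M_1m^2}{2\theta B}\Bigr)^j\\
 &\le4(1+T)^{1/p}B^{m/2} .
\end{align*}
Finally, restrict the suprema to the times at which $L(t)=1$. These are all times
in case (G), and the times $t\ge1$ in case (Z), that is, $t\ge\eps$ before
rescaling. Then~\eqref{eq:weighted} also holds for $n=0$, since $X_0=1$. The term
$j=m/2$ can therefore be kept, and the last bound holds for $Y_m$ itself.

In every case listed in Theorem~\ref{thm:Y}, the supremum thus has $L^p$ norm at
most $(1+T)^{1/p}(16Kpm^2/\theta)^{m/2}$. The argument of
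Section~\ref{ssec:reduction}, with $16K$ in place of $K$, gives the tail bound.
\qed

\appendix

\section{Wick calculus}
\label{app:Wick}

The following facts are classical, see~\cite{Janson}. Let $\xi_1,\dots,\xi_m$ be
complex random variables whose real and imaginary parts are centred and jointly
Gaussian, and write $\cE(\xi)=\exp\{\xi-\frac12\E[\xi^2]\}$. The Wick product
$\Wick{\xi_1\cdots\xi_m}$ is the coefficient of $z_1\cdots z_m$ in
$\cE(z_1\xi_1+\dots+z_m\xi_m)$. It is a polynomial of degree $m$ in the $\xi_i$,
it is multilinear, and it commutes with complex conjugation.
By~\eqref{eq:Hermite}, $\Wick{\xi^m}=H_m(\xi;\E[\xi^2])$.

\begin{lemma}[Expectations of Wick products]
Wick products of order $m\ge1$ are centred. If the $\xi_i$ and $\zeta_i$ are
centred and jointly Gaussian, then
\begin{equation}
\label{eq:Wick_cov}
 \E\bigl[\Wick{\xi_1\cdots\xi_m}\;\Wick{\zeta_1\cdots\zeta_m}\bigr]
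 =\sum_{\pi}\prod_{i=1}^m\E[\xi_i\zeta_{\pi(i)}],
\end{equation}
where $\pi$ runs over the permutations of $\{1,\dots,m\}$. Suppose that
$\xi_i=\xi_i'+\xi_i''$, where $(\xi_i')$ and $(\xi_i'')$ are centred Gaussian
vectors, the first measurable with respect to a $\sigma$-algebra $\cF$ and the
second independent of $\cF$. Then
\begin{equation}
\label{eq:Wick_cond}
 \E\bigl[\Wick{\xi_1\cdots\xi_m}\bigm|\cF\bigr]=\Wick{\xi_1'\cdots\xi_m'}\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $\xi=\sum z_i\xi_i$, $\xi'=\sum z_i\xi_i'$ and $\zeta=\sum w_i\zeta_i$. The
formula for the Laplace transform of a Gaussian vector gives
\[
 \E[\cE(\xi)]=1, \qquad \E[\cE(\xi)\cE(\zeta)]=\e^{\E[\xi\zeta]}, \qquad
 \E[\cE(\xi)\,|\,\cF]=\cE(\xi') .
\]
Compare the coefficients of $z_1\cdots z_m$ in the first and third identities,
and those of $z_1\cdots z_mw_1\cdots w_m$ in the second. Differentiation under
the expectation is allowed, since Gaussian variables have all exponential
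moments.
\end{proof}

The last lemma is the standard consequence of Nelson's hypercontractivity
theorem~\cite{Nelson}, see~\cite[Theorem~I.22]{Simon}.

\begin{lemma}[Nelson's inequality]
\label{lem:Nelson}
Let $Q$ be a real polynomial of degree at most $m$ in finitely many jointly
Gaussian real variables. Then $\|Q\|_p\le(p-1)^{m/2}\|Q\|_2$ for all $p\ge2$.
\end{lemma}

\end{document}
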